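\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\f}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fm}{\mathrm{Fm}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\lgc}[1]{\mathrm{#1}}
\newcommand{\der}[1]{\vdash_{\lgc{#1}}}

\title{A Short Proof of a Theorem of Alternatives\\ for Substructural Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colacito, Galatos, and Metcalfe gave a condition under which an extension of
involutive uninorm logic derives a disjunction of multiplicative formulas exactly
when it derives a linear combination of the disjuncts. We give a short proof of
their theorem, including its axiomatization of the multiplicative fragment, that
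uses neither a deduction theorem nor algebraic semantics. A symmetry reduces their
condition to the laws $np\to p^n$, and these laws imply that the complement of a
maximal set of underivable formulas closed under $+$ is closed under modus ponens.
We also obtain a description of all the axiomatic extensions that admit a theorem
of alternatives.
\end{abstract}

\section{Introduction}\label{sec:intro}

Avron showed in~\cite{Avr87} that a disjunction of multiplicative formulas is a
theorem of the relevant logic $\lgc{RM}$ precisely when the multiplicative sum of
some of its disjuncts is a theorem. If summands may be repeated, the same is true
of Abelian logic, where the statement is a form of Gordan's theorem on linear
inequalities (see~\cite{CM17}, and~\cite[Theorem~5.1]{CLN19} for a constructive
version for preordered groups). Colacito, Galatos, and
Metcalfe~\cite[Theorem~3.4]{CGM20} proved a general ``theorem of alternatives'' of
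this kind for extensions of involutive uninorm logic without additive constants
$\lgc{IUL^-}$. It applies to any logic obtained by adding to $\lgc{IUL^-}$ the
axioms $p\lor\lnot p$ and $0\to 1$ and further multiplicative axioms that yield,
for each sufficiently large $n$, a formula
\[
(np)^k\to m(p^n)\qquad (k\ge 0,\ m\ge 1).
\]

The proof in~\cite{CGM20}, which is the only one known to us, has three stages.
Disjunctions are reduced to single formulas using a fresh variable and a local
deduction theorem. A set of premises is then enlarged until it decides every
formula; each step calls on the deduction theorem twice more, and the resulting
exponents have to be reconciled with $k$, $m$, and $n$. Finally, a quotient of the
formula algebra is made into a totally ordered residuated lattice.

In Section~\ref{sec:alternatives}, we give a simpler proof based on two
observations. The first is that the parameters $k$ and $m$ can be eliminated:
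adding the displayed formula to its image under $p\mapsto\lnot p$ produces a
multiple of $np\to p^n$. The second is that it is easier to enlarge the set of
\emph{disjuncts} than the set of premises. We extend the disjuncts to a maximal set
of underivable formulas closed under $+$. Adjoining a formula to such a set only
creates sums, so no deduction theorem is needed, and all the disjuncts are treated
at once. That the complement of this set is closed under modus ponens follows from
a single chain of three implications. It then remains to read $\land$ and $\lor$ as
minimum and maximum. In Section~\ref{sec:necessity}, which is not needed for this
proof, we use the first observation to show that every axiomatic extension of
$\lgc{IUL^-}$ with a theorem of alternatives is covered by the result
of~\cite{CGM20}.

The maximality argument is modelled on a classical fact of commutative algebra: the
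complement of a maximal multiplicatively closed set not containing zero is a prime
ideal (see, e.g.,~\cite[Chapter~3, Exercise~6]{AM69}). Removing a formula from two
sums after equalizing its coefficients is the basic step of Fourier--Motzkin
elimination (see, e.g.,~\cite{Sch86}). The use of minimum and maximum is the same
as in the last stage of~\cite{CGM20}, although we apply it directly to formulas.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of~\cite{CGM20}. The set $\fm_m$ of \emph{multiplicative}
formulas is generated from countably many variables by the connectives $\to,\cdot$
and constants $1,0$; allowing also $\land,\lor$ gives the set $\fm_\ell$. We write
$\lnot\f$ for $\f\to 0$ and $\f+\psi$ for $\lnot\f\to\psi$. For $n\in\N$, the sum
and product of $n$ copies of $\f$ are denoted by $n\f$ and $\f^n$, where the empty
sum is $0$ and the empty product is $1$.

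The logic $\lgc{MLL}$ on $\fm_m$ has modus ponens as its only rule, and the axiom
schemata
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
(\f\to\psi)\to((\psi\to\chi)\to(\f\to\chi)) & \f\to(\psi\to(\f\cdot\psi)) & \f\to\f\\[2pt]
(\f\to(\psi\to\chi))\to(\psi\to(\f\to\chi)) & \f\to(1\to\f) & 1\\[2pt]
(\f\to(\psi\to\chi))\to((\f\cdot\psi)\to\chi) & \lnot\lnot\f\to\f. &
\end{array}
\]
The logic $\lgc{IUL^-}$ on $\fm_\ell$ (see~\cite{MM07}) has in addition the
\emph{adjunction} rule, from $\f$ and $\psi$ infer $\f\land\psi$, the
\emph{lattice axioms}
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
(\f\land\psi)\to\f & (\f\land\psi)\to\psi &
((\f\to\psi)\land(\f\to\chi))\to(\f\to(\psi\land\chi))\\[2pt]
\f\to(\f\lor\psi) & \psi\to(\f\lor\psi) &
((\f\to\chi)\land(\psi\to\chi))\to((\f\lor\psi)\to\chi),
\end{array}
\]
and the \emph{prelinearity axiom} $((\f\to\psi)\land 1)\lor((\psi\to\f)\land 1)$.
Adding all substitution instances of the members of a set $X$ as axioms to a logic
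$\lgc{L}$ gives the \emph{axiomatic extension} $\lgc{L}\oplus X$. We set
\[
\lgc{IUL^\star}:=\lgc{IUL^-}\oplus\{p\lor\lnot p,\ 0\to 1\}
\quad\text{and}\quad
\lgc{MLL_0}:=\lgc{MLL}\oplus\{0\to 1\},
\]
and obtain $\lgc{MLL_0^u}$ from $\lgc{MLL_0}$ by adding, for each $n\in\N^+$, the
rule
\[
(\mathrm{u}_n)\qquad\text{from $n\f$ infer $\f$.}
\]
The \emph{multiplicative fragment} of a logic on $\fm_\ell$ is the restriction of
its consequence relation to $\fm_m$.

We use the elementary laws of linear logic without further comment (see,
e.g.,~\cite{Avr88,GJKO07}). When one of the above logics and a set of premises
$\Sigma$ have been fixed, $\f\le\psi$ means that $\f\to\psi$ is derivable from
$\Sigma$. This relation is a preorder for which $\cdot$ and $+$ are monotone and
$(\f\to\psi)\cdot\f\le\psi$, and $\f$ is derivable from $\Sigma$ if and only if
$1\le\f$. If $\land$ and $\lor$ are present, they give infima and suprema, and
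$\cdot$ distributes over $\lor$. Up to provable equivalence, written $\equiv$, the
operations $\cdot$ and $+$ are commutative and associative with units $1$ and $0$,
respectively, and
\begin{equation}\label{eq:laws}
\lnot\lnot\f\equiv\f,\qquad
\f\to\psi\equiv\lnot\f+\psi,\qquad
\lnot(\f^n)\equiv n(\lnot\f),\qquad
\lnot(n\f)\equiv(\lnot\f)^n.
\end{equation}
Finally, in the presence of $0\to 1$, any derivable formulas $\f$ and $\psi$
satisfy $\lnot\f\le 0\le 1\le\psi$. This gives the derived rule
\[
(\mathrm{mix})\qquad\text{from $\f$ and $\psi$ infer $\f+\psi$.}
\]

\section{Theorems of Alternatives}\label{sec:alternatives}

By a \emph{combination} of $\f_1,\dots,\f_l$ we mean a formula
$\lambda_1\f_1+\dots+\lambda_l\f_l$ where $\lambda_1,\dots,\lambda_l\in\N$ and at
least one $\lambda_i$ is positive. An extension $\lgc{L}$ of $\lgc{IUL^-}$
\emph{admits a theorem of alternatives} if, whenever
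$\Sigma\cup\{\f_1,\dots,\f_l\}\subseteq\fm_m$,
\[
\Sigma\der{L}\f_1\lor\dots\lor\f_l
\quad\Longleftrightarrow\quad
\Sigma\der{L}\gamma\ \text{ for some combination $\gamma$ of $\f_1,\dots,\f_l$.}
\]
Throughout this section, we fix a set $\Ax\subseteq\fm_m$ and write
\[
\lgc{L}:=\lgc{IUL^\star}\oplus\Ax
\quad\text{and}\quad
\lgc{M}:=\lgc{MLL_0^u}\oplus\Ax.
\]
The right-to-left direction holds for every $\Ax$, as noted
in~\cite[Lemma~3.2]{CGM20}. We include a derivation.

\begin{Lemma}\label{lem:easy}
The rules $(\mathrm{u}_n)$ are derivable in $\lgc{L}$. Hence
${\der{M}}\subseteq{\der{L}}$, and $\{\gamma\}\der{L}\f_1\lor\dots\lor\f_l$ for
every combination $\gamma$ of $\f_1,\dots,\f_l$.
\end{Lemma}

\begin{proof}
Let $\f\in\fm_\ell$ and take $n\f$ as a premise, so that $(\lnot\f)^{n-1}\le\f$
by~\eqref{eq:laws}. Put $\delta:=(\lnot\f\to\f)\land 1$ and
$\varepsilon:=(\f\to\lnot\f)\land 1$. Then
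$\delta\le\delta\cdot(\f\lor\lnot\f)\le\f$, and likewise $\varepsilon\le\lnot\f$.
Using prelinearity and $\delta,\varepsilon\le 1$, we get
\[
1\le(\delta\lor\varepsilon)^{n-1}\le\delta\lor\varepsilon^{n-1}\le\f.
\]
For the last claim, $\gamma$ implies a positive multiple of
$\f_1\lor\dots\lor\f_l$, by the monotonicity of $+$.
\end{proof}

For the other direction, we begin by removing the parameters $k$ and $m$.

\begin{Lemma}\label{lem:symmetry}
If $\der{M}(np)^k\to m(p^n)$, where $k,m,n\in\N$ and $k+m>0$, then
$\der{M}np\to p^n$.
\end{Lemma}

\begin{proof}
Put $\alpha:=(\lnot p)^n$ and $\beta:=p^n$. By~\eqref{eq:laws}, the assumption says
that $\der{M}k\alpha+m\beta$. Substituting $\lnot p$ for $p$ interchanges $\alpha$
and $\beta$ up to equivalence, so also $\der{M}m\alpha+k\beta$. Now (mix) gives
$\der{M}(k+m)(\alpha+\beta)$, and $(\mathrm{u}_{k+m})$ gives $\der{M}\alpha+\beta$.
But $\alpha+\beta\equiv np\to p^n$.
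\end{proof}

Let us call $F\subseteq\fm_m$ a \emph{prime theory} if it contains the theorems of
$\lgc{M}$, is closed under modus ponens, and contains $\f$ or $\psi$ whenever it
contains $\f+\psi$.

\begin{Lemma}\label{lem:separation}
Suppose that $\der{M}np\to p^n$ for all $n\ge n_0$, and let
$\Sigma\cup\{\f_1,\dots,\f_l\}\subseteq\fm_m$. If no combination of
$\f_1,\dots,\f_l$ is derivable from $\Sigma$ in $\lgc{M}$, then some prime theory
$F\supseteq\Sigma$ contains none of $\f_1,\dots,\f_l$.
\end{Lemma}

\begin{proof}
Let $D$ be the set of formulas derivable from $\Sigma$ in $\lgc{M}$. The closure of
$\{\f_1,\dots,\f_l\}$ under $+$ is disjoint from $D$. By Zorn's lemma, it extends
to a maximal set $T\subseteq\fm_m$ that is closed under $+$ and disjoint from $D$.
Then $F:=\fm_m\setminus T$ has all the required properties, provided that it is
closed under modus ponens.

Let $\psi,\,\psi\to\chi\in F$. By maximality, adjoining either of these formulas to
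$T$ and closing under $+$ produces a member of $D$, which must have the new formula
as a summand. So there are $r,s\in\N^+$ and possibly empty sums $\sigma,\tau$ of
members of $T$ such that
\[
\sigma+r\psi\in D\quad\text{and}\quad\tau+s(\psi\to\chi)\in D.
\]
Passing to multiples of these formulas by (mix), we may assume that $r=s=n\ge n_0$.
The first formula is then $\lnot\sigma\to n\psi$, and the second is equivalent to
$\psi^n\to(\tau+n\chi)$ by~\eqref{eq:laws}. Hence
\[
\lnot\sigma\ \le\ n\psi\ \le\ \psi^n\ \le\ \tau+n\chi,
\]
that is, $\sigma+\tau+n\chi\in D$. Since no nonempty sum of members of $T$ belongs
to $D$, it follows that $\chi\in F$.
\end{proof}

A prime theory compares any two multiplicative formulas, and this allows us to
remove the lattice connectives from derivations.

\begin{Lemma}\label{lem:translation}
If $F$ is a prime theory and $F\der{L}\f_1\lor\dots\lor\f_l$, where
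$\f_1,\dots,\f_l\in\fm_m$, then $\f_i\in F$ for some $i$.
\end{Lemma}

\begin{proof}
For $\f,\psi\in\fm_m$, the formula
$(\f\to\psi)+(\psi\to\f)\equiv(\f\to\f)+(\psi\to\psi)$ is a theorem of $\lgc{M}$ by
(mix), so $F$ contains $\f\to\psi$ or $\psi\to\f$. Define the pair
$(\f\sqcap\psi,\,\f\sqcup\psi)$ to be $(\f,\psi)$ if $\f\to\psi\in F$, and
$(\psi,\f)$ otherwise. Then
\begin{equation}\label{eq:minmax}
(\f\sqcap\psi)\to\chi\in F\quad\text{and}\quad\chi\to(\f\sqcup\psi)\in F
\qquad\text{for }\chi\in\{\f,\psi\}.
\end{equation}
Moreover, $F$ contains $\f\sqcap\psi$ if it contains both $\f$ and $\psi$, and
contains $\f\sqcup\psi$ if it contains either.

For $\theta\in\fm_\ell$, let $\theta^*\in\fm_m$ be the result of evaluating $\land$
as $\sqcap$ and $\lor$ as $\sqcup$, leaving variables, constants, and the other
connectives unchanged. The set $G:=\{\theta\in\fm_\ell\mid\theta^*\in F\}$ includes
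$F$ and is closed under modus ponens and adjunction. It also contains the axioms of
$\lgc{L}$:
\begin{itemize}
\item An instance of an axiom of $\lgc{MLL}$, of $0\to 1$, or of a member of $\Ax$
is sent to a multiplicative instance of the same axiom, which is a theorem of
$\lgc{M}$.
\item A lattice axiom is sent to a formula of one of the forms
in~\eqref{eq:minmax}. For the two longer axioms, this is because $\sqcap$ and
$\sqcup$ each return one of their arguments, so the consequent has the same image
as one of the two conjuncts of the antecedent.
\item Instances of prelinearity and of $p\lor\lnot p$ are sent into $F$. Indeed,
for all $\f,\psi\in\fm_m$, the set $F$ contains $1$, one of $\f\to\psi$ and
$\psi\to\f$, and, since $\der{M}\f+\lnot\f$, one of $\f$ and $\lnot\f$.
\end{itemize}
Hence $G$ contains every formula derivable from $F$ in $\lgc{L}$. In particular,
$F$ contains $(\f_1\lor\dots\lor\f_l)^*$, which is one of $\f_1,\dots,\f_l$.
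\end{proof}

The theorem of Colacito, Galatos, and Metcalfe now follows.

\begin{Theorem}[{\cite[Theorem~3.4]{CGM20}}]\label{thm:main}
Let $\Ax\subseteq\fm_m$ and $n_0\in\N$. Suppose that for each $n\ge n_0$ there are
$m\in\N^+$ and $k\in\N$ with $\vdash_{\lgc{MLL_0}\oplus\Ax}(np)^k\to m(p^n)$. Then
$\lgc{IUL^\star}\oplus\Ax$ has multiplicative fragment $\lgc{MLL_0^u}\oplus\Ax$ and
admits a theorem of alternatives.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:symmetry}, $\der{M}np\to p^n$ for all $n\ge n_0$. Let
$\Sigma\cup\{\f_1,\dots,\f_l\}\subseteq\fm_m$ and suppose that
$\Sigma\der{L}\f_1\lor\dots\lor\f_l$. By Lemma~\ref{lem:translation}, every prime
theory that includes $\Sigma$ contains some $\f_i$. So, by
Lemma~\ref{lem:separation}, $\Sigma\der{M}\gamma$ for some combination $\gamma$ of
$\f_1,\dots,\f_l$. Lemma~\ref{lem:easy} then gives $\Sigma\der{L}\gamma$, and also
the converse direction of the theorem of alternatives.

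Taking $l=1$, we see that $\Sigma\der{L}\f_1$ implies $\Sigma\der{M}\lambda\f_1$
for some $\lambda\in\N^+$, and hence $\Sigma\der{M}\f_1$ by
$(\mathrm{u}_\lambda)$. Since ${\der{M}}\subseteq{\der{L}}$, the multiplicative
fragment of $\lgc{L}$ is $\lgc{M}$.
\end{proof}

The proof in~\cite{CGM20} shows along the way that, under the same hypothesis, one
final application of a rule $(\mathrm{u}_\lambda)$ suffices: if $\Sigma\der{M}\f$,
then some positive multiple of $\f$ is derivable from $\Sigma$ in
$\lgc{MLL_0}\oplus\Ax$. This can also be seen by induction on derivations, where
only modus ponens needs attention. If positive multiples of $\psi$ and
$\psi\to\chi$ are derivable, then by (mix) so are $n\psi$ and
$n(\psi\to\chi)\equiv\psi^n\to n\chi$ for some positive $n\ge n_0$. We then derive
in turn $(n\psi)^k$, $m(\psi^n)$, and $(mn)\chi$.

\section{Necessity}\label{sec:necessity}

Lemma~\ref{lem:symmetry} also leads to a converse of Theorem~\ref{thm:main}. Here
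we use two standard facts (see~\cite{MM07,GJKO07} and~\cite[Section~2]{CGM20}).
First, the theorems of $\lgc{IUL^-}\oplus X$ are the formulas that are valid (that
is, always take a value $\ge 1$) in all totally ordered involutive commutative
residuated lattices validating $X$. Second, every formula is equivalent in
$\lgc{IUL^-}$ to a conjunction of disjunctions of multiplicative formulas.

\begin{Theorem}\label{thm:converse}
An axiomatic extension $\lgc{L}$ of $\lgc{IUL^-}$ admits a theorem of alternatives
if and only if $\lgc{L}=\lgc{IUL^\star}\oplus\Ax$ for some $\Ax\subseteq\fm_m$ that
contains $np\to p^n$ for all $n\in\N^+$.
\end{Theorem}

\begin{proof}
Sufficiency is the case $k=m=1$ of Theorem~\ref{thm:main}. Suppose conversely that
$\lgc{L}$ admits a theorem of alternatives. Then $\lgc{L}$ extends
$\lgc{IUL^\star}$, as observed in~\cite[Lemma~3.1]{CGM20}. Indeed,
$\der{L}p+\lnot p$ gives $\der{L}p\lor\lnot p$. Also, $\der{L}(p\to q)\lor(q\to p)$
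gives $\der{L}\lambda(p\to q)+\mu(q\to p)$, where by symmetry we may assume that
$\lambda>0$. Substituting $0$ for $p$ and $1$ for $q$ yields
$\der{L}\lambda(0\to 1)$, and hence $\der{L}0\to 1$.

Let $\Ax$ be the set of multiplicative theorems of $\lgc{L}$. Each axiom of
$\lgc{L}$ is equivalent in $\lgc{IUL^-}$ to a conjunction of theorems of $\lgc{L}$
of the form $\f_1\lor\dots\lor\f_l$ with $\f_1,\dots,\f_l\in\fm_m$. For each such
disjunction, some combination of $\f_1,\dots,\f_l$ belongs to $\Ax$, so the
disjunction is a theorem of $\lgc{IUL^\star}\oplus\Ax$ by Lemma~\ref{lem:easy}.
Hence $\lgc{L}=\lgc{IUL^\star}\oplus\Ax$.

Finally, let $n\in\N^+$. In a totally ordered algebra validating $p\lor\lnot p$,
every element $a$ satisfies $1\le a$ or $1\le\lnot a$, so
$\der{L}(\lnot p)^n\lor p^n$. By the theorem of alternatives and~\eqref{eq:laws},
$\Ax$ contains $(np)^k\to m(p^n)$ for some $k,m\in\N$ with $k+m>0$.
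Lemmas~\ref{lem:symmetry} and~\ref{lem:easy} now show that $np\to p^n$ belongs to
$\Ax$.
\end{proof}

In particular, the balanced logic
$\lgc{BIUL^-}:=\lgc{IUL^-}\oplus\{np\to p^n,\ p^n\to np\mid n\in\N\}$, which
appears in~\cite{CGM20} as an example, is the least axiomatic extension of
$\lgc{IUL^-}\oplus\{1\to 0\}$ with a theorem of alternatives.

\begin{Corollary}
The axiomatic extensions of $\lgc{IUL^-}\oplus\{1\to 0\}$ that admit a theorem of
alternatives are exactly the logics $\lgc{BIUL^-}\oplus\Ax$ with
$\Ax\subseteq\fm_m$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:converse}, it is enough to check that
\[
\lgc{BIUL^-}=\lgc{IUL^\star}\oplus\{1\to 0\}\oplus\{np\to p^n\mid n\in\N^+\}.
\]
The axioms of $\lgc{BIUL^-}$ for $n=0$ are $0\to 1$ and $1\to 0$, and with these
$p\lor\lnot p$ follows from $(1\to p)\lor(p\to 1)$. In the other direction,
$p^n\to np\equiv n(p\to p)$ is derivable by (mix) for every $n\in\N^+$.
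\end{proof}

\end{document}
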